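\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bp}[1]{\left\lbrace #1 \right\rbrace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rado's Path Decomposition Theorem for $k$ Colors\\ and the Halting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rado proved that for every coloring in $k$ colors of the edges of the complete graph on $\NN$, the vertices can be partitioned into $k$ monochromatic paths of distinct colors. We prove that for every $k$ such a partition can be computed from the Turing jump of the coloring. This was known for two colors. Cholak, Igusa, Patey, Soskova and Turetsky asked whether it holds for three or more, where the best upper bound was a degree PA over the jump. The new bound is optimal. We also deduce that $n-1$ jumps are enough to partition a complete $n$-uniform hypergraph with $k$ colors into $k$ monochromatic tight paths.
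\end{abstract}

\section{Introduction}

In \cite{Rado}, Rado extended a result of Erd\H{o}s from two colors to any finite number of colors. However the edges of the complete graph on $\NN$ are colored with $k$ colors, $\NN$ can be split into $k$ paths, one in each color. Such a splitting is called a \emph{path decomposition}. The statement is close to Ramsey's Theorem for pairs, but here a solution has to use every vertex. Its finite version for two colors is due to Gerencs\'er and Gy\'arf\'as \cite{GG}, and the literature on partitions into monochromatic pieces is surveyed in \cite{Gyarfas}.

Cholak, Igusa, Patey, Soskova and Turetsky \cite{CIPST} studied how hard it is to compute a path decomposition. They built a recursive coloring in two colors whose path decompositions all compute the halting problem $\emptyset'$. In the other direction, they proved that every degree PA over $\emptyset'$ computes a path decomposition of every recursive coloring. They lowered this bound to $\emptyset'$ in two cases: for stable colorings, and, by an argument specific to that case, for colorings in two colors. They left open whether $\emptyset'$ is enough for three colors and, more generally, for every number of colors. As far as we know, these bounds have not been improved since. The goal of this paper is to close the gap.

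\begin{theorem}\label{theorem:main}
For every $k\geq 1$, every coloring $c:[\NN]^2\to k$ has a path decomposition recursive in $c'$. In particular, every recursive coloring has a $\Delta^0_2$ path decomposition.
\end{theorem}

The corresponding statement for Ramsey's Theorem is false, since Jockusch \cite{Jockusch} found a recursive coloring with no infinite $\Delta^0_2$ homogeneous set. The same example shows why the usual proof of Rado's Theorem does not give Theorem \ref{theorem:main}. That proof (see \cite{ESSS}) fixes a nonprincipal ultrafilter and assigns to each vertex $x$ the color which joins $x$ to a set in the ultrafilter. It then threads the vertices of each color on a path, using common neighbors. The assignment is an infinite branch of the Erd\H{o}s--Rado tree of the coloring. Any such branch computes an infinite homogeneous set, so in general no branch is $\Delta^0_2$.

Berardi and Steila \cite{BS} met a similar obstacle in passing from two colors to $k$ colors, in their analysis of Ramsey's Theorem over Heyting Arithmetic. They prune the Erd\H{o}s--Rado tree lazily, following a list of colors and doing without a color for as long as possible. The pruned tree has one infinite branch, and this branch \emph{reflects} every color occurring infinitely often in the tree. A question about the branch can then be put to the tree, which is simpler by one quantifier.

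Our argument resembles theirs, with two differences. First, our pruned tree may keep many branches, all reflecting the same colors, and the algorithm never chooses among them. Second, a path needs its color to recur in a connected way. We therefore look for \emph{anchors}: finite sets which are connected in a color and which contain a vertex of that color according to every branch. Anchors can be recognized from the tree alone. The main step is to show that, after pruning, the colors with anchors arbitrarily far out suffice to cover all but finitely many vertices.

The paper is organized as follows. Section \ref{section:def} fixes the notation and introduces the tree. In Section \ref{section:prune} we prune it, and in Section \ref{section:paths} we use the pruned tree to prove Theorem \ref{theorem:main}. Section \ref{section:tight} extends the result to hypergraphs. In Section \ref{section:conclusion} we check that Theorem \ref{theorem:main} is optimal for every $k\geq 2$.

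\section{Path Decompositions and the Erd\H{o}s--Rado Tree}\label{section:def}

We identify $k$ with $\bp{0,\dots,k-1}$ and write $[\NN]^n$ for the set of $n$-element subsets of $\NN$. We write $X'$ for the Turing jump of $X$ and $X^{(n)}$ for its $n$-th iterate. Throughout Sections \ref{section:def}--\ref{section:paths} we fix a coloring $c:[\NN]^2\to k$, and we write $c(x,y)$ for $c(\bp{x,y})$.

An \emph{$i$-path} is a sequence of distinct vertices, either finite or indexed by $\NN$, in which consecutive vertices are joined in color $i$. The empty sequence and the sequences of length one are $i$-paths for every $i$. A nonempty set $S$ is \emph{$i$-connected} if any two of its vertices are the ends of an $i$-path contained in $S$.

\begin{definition}
A \emph{path decomposition} of $c$ is a list $P_0,\dots,P_{k-1}$, where $P_i$ is an $i$-path and every natural number occurs in exactly one $P_i$. We identify it with the set of triples $(i,j,x)$ such that $x$ is the $j$-th vertex of $P_i$.
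\end{definition}

A \emph{tree} is a set of finite sequences of colors which is closed under prefix. A \emph{branch} of a tree is a function $g:\NN\to k$ all of whose prefixes are in the tree. By K\"onig's Lemma every infinite tree has a branch. We use the Erd\H{o}s--Rado tree in the following form:
\[
E=\bp{\sigma \mid \exists y\geq|\sigma|\ \forall x<|\sigma|\ \ c(x,y)=\sigma(x)}.
\]
Thus a branch of $E$ assigns a color to every vertex. Its relation with cohesive sets goes back to \cite{JStephan}, but we only need the next lemma.

\begin{lemma}\label{lemma:common}
$E$ is an infinite tree, recursive in $c'$. If $g$ is a branch of $E$ and $g(u)=g(v)=i$, then there are infinitely many $y$ such that $c(u,y)=c(v,y)=i$.
\end{lemma}
\begin{proof}
A witness $y$ for $\sigma$ is also a witness for the prefixes of $\sigma$, and each $y$ is a witness for a sequence of length $y$. Hence $E$ is an infinite tree. It is recursively enumerable in $c$, so it is recursive in $c'$. For every $m>\max\bp{u,v}$, a witness $y$ for the prefix of $g$ of length $m$ satisfies $y\geq m$ and $c(u,y)=c(v,y)=i$.
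\end{proof}

We call a tree \emph{admissible} if it is infinite, contained in $E$ and recursive in $c'$.

\begin{definition}
Let $U$ be an admissible tree and let $i<k$.
\begin{itemize}
\item An \emph{$i$-anchor for $U$} is a finite $i$-connected set $S$ such that for every branch $g$ of $U$ there is $v\in S$ with $g(v)=i$.
\item The color $i$ is \emph{anchored} in $U$ if for every $m$ there is an $i$-anchor $S$ for $U$ with $\min S\geq m$.
\item The color $i$ is \emph{absent} from $U$ if there is $m$ such that $g(x)\neq i$ for every branch $g$ of $U$ and every $x\geq m$.
\end{itemize}
\end{definition}

If $i$ is anchored in $U$, or absent from $U$, then the same holds in every admissible subtree of $U$. The definition of anchor quantifies over branches, but it can be verified on the tree.

\begin{lemma}\label{lemma:re}
For every admissible $U$, the relation ``$S$ is an $i$-anchor for $U$'' is recursively enumerable in $c'$.
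\end{lemma}
\begin{proof}
Whether $S$ is $i$-connected is decidable from $c$. By K\"onig's Lemma, the remaining condition holds if and only if there is $\ell>\max S$ such that every $\sigma\in U$ of length $\ell$ takes the value $i$ somewhere on $S$. For a given $\ell$ this is decidable from $c'$.
\end{proof}

\section{Lazy prunings}\label{section:prune}

In this section we define a subtree $T$ of $E$ with the following properties.
\begin{itemize}
\item[(a)] $T$ is admissible.
\item[(b)] Every color which is not absent from $T$ occurs infinitely many times on every branch of $T$.
\item[(c)] For all but finitely many $x$, there is a branch $g$ of $T$ such that the color $g(x)$ is anchored in $T$.
\end{itemize}
Property (b) is our version of the reflection property of \cite{BS}. We use it to prove Property (c), which is the one needed to build the paths.

Informally, imagine that we must extend the paths now, while an opponent will reveal a branch later. A single vertex is a poor place to leave the path of color $i$, because the branch may give that vertex another color. An anchor is a safe place: whichever branch is revealed, the path can walk inside the anchor to a vertex of color $i$. So we would like to use only anchored colors.

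We go once through the list of colors. We drop a color if we can do so and keep the tree infinite. If we cannot drop it, we try to anchor it. If this fails too, we do nothing. A color of the last kind turns out to be harmless, because the branches disagree so much about it that every large vertex which receives it from one branch receives another color from some other branch.

\begin{theorem}\label{theorem:prune}
There is a tree $T$ which satisfies Properties {\normalfont(a), (b), (c)}.
\end{theorem}

\subsection{Proof of Theorem \ref{theorem:prune}}

\begin{definition}\label{definition:prune}
Put $T_0=E$. For $i<k$, define $T_{i+1}$ by the first of the following clauses which applies.
\begin{enumerate}
\item If $i$ is absent from some admissible subtree of $T_i$, let $T_{i+1}$ be such a subtree.
\item If $i$ is anchored in some admissible subtree of $T_i$, let $T_{i+1}$ be such a subtree.
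\item Otherwise let $T_{i+1}=T_i$. In this case we say that $i$ is \emph{scattered}.
\end{enumerate}
Finally, put $T=T_k$.
\end{definition}

Property (a) holds by construction. Every color is absent from $T$, anchored in $T$, or scattered. Moreover, a scattered color $i$ is not anchored in any admissible subtree of $T$, since such a tree is also a subtree of $T_i$.

\begin{lemma}\label{lemma:reflect}
$T$ satisfies Property {\normalfont(b)}.
\end{lemma}
\begin{proof}
Assume that some branch $g$ of $T$ has $g(x)\neq i$ for all $x\geq m$. The tree
\[
\bp{\sigma\in T \mid \sigma(x)\neq i \mbox{ whenever } m\leq x<|\sigma|}
\]
is recursive in $c'$, and it is infinite because $g$ is one of its branches. So it is an admissible subtree of $T_i$ from which $i$ is absent. Hence the first clause of Definition \ref{definition:prune} was applied to $i$, and $i$ is absent from $T$.
\end{proof}

The next lemma makes precise the disagreement of the branches about a scattered color.

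\begin{lemma}\label{lemma:split}
Let $i$ be scattered and let $U\subseteq T$ be admissible. There are $m\in\NN$ and admissible trees $U_0,U_1\subseteq U$ such that, for all branches $g_0$ of $U_0$ and $g_1$ of $U_1$, no $x\geq m$ satisfies $g_0(x)=g_1(x)=i$.
\end{lemma}
\begin{proof}
Since $i$ is not anchored in $U$, there is $m$ such that no $i$-anchor $S$ for $U$ has $\min S\geq m$. Let $G$ be the graph whose vertices are the numbers $x\geq m$ and whose edges are the pairs of color $i$. For a branch $g$ of $U$ put
\[
K(g)=\bp{x\geq m\mid g(x)=i}.
\]
The color $i$ is scattered, so it is not absent from $T$, and by Lemma \ref{lemma:reflect} the set $K(g)$ is nonempty. By Lemma \ref{lemma:common}, any two of its elements have a common neighbor in $G$. Hence $K(g)$ lies in a single connected component of $G$.

By K\"onig's Lemma there is a finite set $F$ which meets $K(g)$ for every branch $g$ of $U$. We discard from $F$ the elements which belong to no $K(g)$. If $F$ were contained in one component of $G$, we could add finitely many vertices of that component and obtain an $i$-connected set. This set would be an $i$-anchor for $U$ with minimum at least $m$, against the choice of $m$. So there are $v_0,v_1\in F$ in different components of $G$. For $j<2$ put
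\[
U_j=\bp{\sigma\in U\mid |\sigma|\leq v_j \mbox{ or } \sigma(v_j)=i}.
\]
This tree is recursive in $c'$, and it is infinite because $v_j$ belongs to some $K(g)$. If $g_j$ is a branch of $U_j$, then $v_j\in K(g_j)$, so $K(g_j)$ lies in the component of $v_j$. Therefore $K(g_0)$ and $K(g_1)$ are disjoint.
\end{proof}

By splitting repeatedly, we can avoid all the colors which are not anchored at the same time.

\begin{lemma}\label{lemma:cover}
Let $B$ be a set of colors, none of which is anchored in $T$. For every admissible $U\subseteq T$ there is $N$ such that, for every $x\geq N$, some branch $g$ of $U$ has $g(x)\notin B$.
\end{lemma}
\begin{proof}
We argue by induction on $|B|$, for all $U$ simultaneously. If $B$ is empty, any branch of $U$ will do. Otherwise pick $i\in B$ and put $B^-=B\setminus\bp{i}$.

Assume first that $i$ is absent from $T$. Take the bound given by the induction hypothesis for $B^-$ and $U$, and increase it so that no branch of $T$ takes the value $i$ from that point on. This bound works for $B$.

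Assume now that $i$ is scattered, and take $m,U_0,U_1$ from Lemma \ref{lemma:split}. Let $N$ be the maximum of $m$ and of the two bounds given by the induction hypothesis for $B^-$ and the trees $U_0,U_1$. For $x\geq N$ there are branches $g_0$ of $U_0$ and $g_1$ of $U_1$ such that $g_0(x)\notin B^-$ and $g_1(x)\notin B^-$. These two values are not both equal to $i$, so one of them is outside $B$. Both $g_0$ and $g_1$ are branches of $U$.
\end{proof}

Apply Lemma \ref{lemma:cover} to $U=T$ and to the set of all colors which are not anchored in $T$. We obtain Property (c), and Theorem \ref{theorem:prune} is proved.

\section{From anchors to path decompositions}\label{section:paths}

Fix $T$ as in Theorem \ref{theorem:prune}. From now on, branches and anchors are those of $T$. Let $C$ be the set of anchored colors. We say that a vertex $x$ is \emph{$i$-good} if $g(x)=i$ for some branch $g$. By Property (c), we can fix $N$ such that every $x\geq N$ is $i$-good for some $i\in C$.

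Two $i$-good vertices may be good because of different branches. Anchors allow us to join them nevertheless.

\begin{lemma}\label{lemma:link}
Let $i\in C$ and let $u$ be $i$-good.
\begin{enumerate}
\item If $S$ is an $i$-anchor, then infinitely many vertices are joined in color $i$ both to $u$ and to some vertex of $S$.
\item If $x\neq u$ is $i$-good and $D$ is finite, then there is an $i$-path from $u$ to $x$ whose inner vertices are outside $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $g$ be a branch with $g(u)=i$. There is $v\in S$ with $g(v)=i$. Apply Lemma \ref{lemma:common} to $u$ and $v$.

2. Choose an $i$-anchor $S$ above $D\cup\bp{u,x}$. By the first part there are distinct $y,z>\max S$ such that, in color $i$, the vertex $y$ is joined to $u$ and to some $v\in S$, and $z$ is joined to $x$ and to some $w\in S$. Go from $u$ to $y$ to $v$, then from $v$ to $w$ inside $S$, and finally to $z$ and $x$.
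\end{proof}

The algorithm moves through finite configurations in which every path that is still growing ends next to an unused anchor.

\begin{definition}
A \emph{position} consists of finite sequences $P_i$ for $i<k$, a finite set $D$, and finite sets $S_i$ for $i\in C$, such that:
\begin{itemize}
\item each $P_i$ is an $i$-path, and these paths are pairwise disjoint;
\item $D$ contains the vertices of all the paths and all the numbers below $N$;
\item each $S_i$ is an $i$-anchor, and these anchors are disjoint from each other and from $D$;
\item for $i\in C$, the path $P_i$ is nonempty and its last vertex is joined in color $i$ to a vertex of $S_i$.
\end{itemize}
A \emph{successor} of this position is a position obtained as follows. For each $i\in C$ we append to $P_i$ one or more vertices from outside $D$, and we leave the other paths unchanged. We add the appended vertices to $D$, and we may replace the anchors. We require the least number outside $D$ to be among the appended vertices.
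\end{definition}

In this section $D$ will be exactly the set of vertices on the paths. The possibility of a larger $D$ is used in Section \ref{section:tight}.

\begin{lemma}\label{lemma:close}
Assume that the paths $P_i$ and the set $D$ satisfy the first two conditions of a position, and that for every $i\in C$ the path $P_i$ ends with an $i$-good vertex. Then we can obtain a position by appending one vertex from outside $D$ to each $P_i$ with $i\in C$, adding these vertices to $D$, and choosing suitable anchors.
\end{lemma}
\begin{proof}
Treat the colors $i\in C$ one at a time. Choose an $i$-anchor $S_i$ above $D$ and above all the anchors and vertices chosen so far. By Lemma \ref{lemma:link}.1 there is $y_i>\max S_i$ which is joined in color $i$ to the last vertex of $P_i$ and to a vertex of $S_i$. Append $y_i$ to $P_i$.
\end{proof}

\begin{lemma}\label{lemma:start}
There is a position in which $D$ is the set of vertices on the paths.
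\end{lemma}
\begin{proof}
Fix a branch $g$ and start with $k$ empty paths. We maintain the condition that the last vertex of each nonempty $P_i$ has value $i$ under $g$. Any unused vertex $x$ can then be added to $P_i$, where $i=g(x)$. If $P_i$ is empty, we let it consist of $x$. Otherwise we append $y$ and then $x$, where $y$ is an unused vertex joined in color $i$ to $x$ and to the last vertex of $P_i$. Such a $y$ exists by Lemma \ref{lemma:common}.

In this way we add, in turn, each number below $N$ which is not yet used. Then, for each $i\in C$, we add an unused vertex $x$ with $g(x)=i$. There is one in every $i$-anchor above the used vertices. Now apply Lemma \ref{lemma:close}.
\end{proof}

\begin{proposition}\label{proposition:step}
Every position has a successor.
\end{proposition}
\begin{proof}
Let $x$ be the least number outside $D$, so that $x\geq N$. We extend the paths in three steps, adding every appended vertex to $D$.

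First, for each $i\in C$, the anchor $S_i$ contains an $i$-good vertex and is $i$-connected. So we can extend $P_i$ into $S_i$, and then inside $S_i$, until it ends with an $i$-good vertex. The anchors are disjoint from each other and from the original $D$, hence the paths remain disjoint.

Second, suppose that $x$ has not been appended yet. Since $x\geq N$, it is $i$-good for some $i\in C$. By Lemma \ref{lemma:link}.2 we can extend $P_i$ to end with $x$, using only vertices outside the current $D$. Every $P_j$ with $j\in C$ still ends with a $j$-good vertex.

Third, apply Lemma \ref{lemma:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The algorithm is given a finite amount of data: an index of $T$ relative to $c'$, the set $C$, the number $N$, and a position as in Lemma \ref{lemma:start}. By Lemma \ref{lemma:re}, the set of positions is recursively enumerable in $c'$. Whether one position is a successor of another is decidable. So, given a position, $c'$ can search for a successor, and the search ends by Proposition \ref{proposition:step}. We obtain an infinite sequence of positions, recursive in $c'$, each a successor of the previous one.

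For $i<k$, let $P_i$ be the union of the paths of color $i$ in this sequence. These are pairwise disjoint, and $P_i$ is an $i$-path. At each stage $D$ is the set of vertices on the paths, and the least number outside $D$ enters it at the next stage. Hence every number lies on some $P_i$. To decide whether $x$ is the $j$-th vertex of $P_i$, we run the construction until $x$ is placed. Thus the decomposition is recursive in $c'$.
\end{proof}

\section{From graphs to hypergraphs}\label{section:tight}

Let $n\geq2$ and let $c:[\NN]^n\to k$. A \emph{tight $i$-path} is a sequence of distinct vertices in which any $n$ consecutive vertices form a set of color $i$. A sequence with fewer than $n$ vertices satisfies this condition trivially. Elekes, D.~Soukup, L.~Soukup and Szentmikl\'ossy \cite{ESSS} proved that $\NN$ can be partitioned into $k$ tight paths, one in each color. We obtain an effective version.

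\begin{theorem}\label{theorem:tight}
Every coloring $c:[\NN]^n\to k$ with $n\geq2$ has a decomposition into $k$ tight paths, one in each color, which is recursive in $c^{(n-1)}$.
\end{theorem}

We first lower the exponent by the standard method of \cite{Jockusch,CJS}. We use the Low Basis Theorem \cite{JSoare}: every nonempty $\Pi^0_1(Z)$ class of functions from $\NN$ to $k$ has a member $g$ with $(g\oplus Z)'\leq_T Z'$.

\begin{lemma}\label{lemma:exponent}
There are a set $X$ with $X'\leq_T c^{(n-1)}$, an infinite $X$-recursive set $R$, and an $X$-recursive extension $d$ of $c$ to all sets of size between $2$ and $n$, with the following property. If $2\leq|s|<n$, then $d(s\cup\bp{z})=d(s)$ for all but finitely many $z\in R$.
\end{lemma}
\begin{proof}
By downward induction on $m=n,\dots,2$, we prove the same statement for sets of size at least $m$, with $X'\leq_T c^{(n-m+1)}$. For $m=n$ take $X=d=c$ and $R=\NN$.

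Assume that $X,R,d$ are given for some $m\geq3$. Consider the functions $g:[\NN]^{m-1}\to k$ such that for every $\ell$ there is $z\in R$, $z\geq\ell$, with $d(s\cup\bp{z})=g(s)$ for all $(m-1)$-element sets $s$ of numbers below $\ell$. They form a $\Pi^0_1(X')$ class, which is nonempty by compactness. Choose a member $g$ such that $Y=g\oplus X'$ satisfies $Y'\leq_T X''$, and extend $d$ by $g$. Using $Y$, choose $z_0<z_1<\cdots$ in $R$ such that $z_\ell$ is a witness for $\ell$. Then $Y$, the set $\bp{z_\ell\mid\ell\in\NN}$ and the extended $d$ satisfy the statement for $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:tight}]
Take $X,R,d$ from Lemma \ref{lemma:exponent}. With oracle $X'$, run the construction of Section \ref{section:paths} for the restriction of $d$ to pairs. Write $p_0,p_1,\dots$ for the vertices of the path $P_i$. We turn $P_i$ into the sequence
\[
p_0,\ p_1,\ Z_0,\ p_2,\ p_3,\ Z_1,\ p_4,\ p_5,\ \dots
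\]
where $Z_j$ is a block of $n-2$ further vertices, called \emph{connectors}, and is present whenever $p_{2j+2}$ exists.

The blocks are chosen between one step of the construction and the next. If $i\notin C$, the path $P_i$ never changes, and we choose all its blocks before the first step. If $i\in C$, the path is infinite, and we choose $Z_j$ as soon as $p_{2j+3}$ has been placed. Connectors are chosen one at a time. Each connector $z$ is taken in $R$, above the current $D$ and the current anchors, so that
\[
d(s\cup\bp{z})=d(s)\quad\mbox{for all } s\subseteq D \mbox{ with } 2\leq|s|<n.
\]
We then add $z$ to $D$. The result is still a position, so Proposition \ref{proposition:step} continues to apply. Every number eventually enters $D$, and it is used exactly once, either on some $P_i$ or as a connector.

Any $n$ consecutive entries of the new sequence consist of two consecutive vertices of $P_i$ and $n-2$ connectors. If one of these connectors belongs to $Z_j$, then the two vertices are among $p_{2j},\dots,p_{2j+3}$. So both vertices were in $D$ before any of these connectors was chosen. Start from the pair, which has color $i$ under $d$, and add the connectors in the order in which they were chosen. The value of $d$ never changes. Hence the whole set has color $i$ under $c$, and the new sequence is a tight $i$-path. The construction is recursive in $X'\leq_T c^{(n-1)}$.
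\end{proof}

\section{Conclusion}\label{section:conclusion}

\paragraph{The complexity of the decompositions.}
The bound of Theorem \ref{theorem:main} cannot be lowered. For $k=2$ this is proved in \cite{CIPST}. We include a version of their coding argument, in order to check that the additional paths available for $k>2$ do not help.

\begin{proposition}\label{proposition:lower}
For every $k\geq2$ there is a recursive coloring $c:[\NN]^2\to k$ whose path decompositions all compute $\emptyset'$.
\end{proposition}
\begin{proof}
Let $t_e$ be the stage at which $e$ enters $\emptyset'$, and let $t_e=0$ if there is no such stage. Put
\[
m_0=0,\qquad s_e=\max\bp{m_e,t_e},\qquad m_{e+1}=3s_e+1.
\]
Define $m^y_e$ in the same way, after replacing by $0$ every $t_j$ larger than $y$. For $x<y$, let $c(x,y)$ be the parity of the number $e$ such that $m^y_e\leq x<m^y_{e+1}$. This coloring is recursive. If $y\geq s_e$, then $t_j\leq y$ for all $j\leq e$, and so $m^y_j=m_j$ for all $j\leq e+1$. Therefore
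\begin{equation}\label{eq:parity}
m_e\leq x<m_{e+1},\quad y>x,\quad y\geq s_e\quad\Longrightarrow\quad c(x,y)=e\bmod 2.
\end{equation}

Consider any path decomposition. The paths of color at least $2$ have at most one vertex each. We claim that $P_0$ and $P_1$ are both infinite. Assume that $P_i$ is finite, where $i<2$. For all large $e$ of parity $i$, the $2s_e+1$ vertices of the interval $[s_e,3s_e]$ lie on $P_{1-i}$. By \eqref{eq:parity}, every edge from this interval to a vertex $w\geq s_e$ has color $i$. So each vertex of the interval has a neighbor on $P_{1-i}$ which is smaller than $s_e$. This is impossible, since there are only $s_e$ such numbers and each has at most two neighbors on the path.

We now compute $m_{e+1}$ from $m_e$ and the decomposition. Let $i$ be the parity of $e$. Locate all the numbers below $m_e$, and take a vertex $v$ of $P_{1-i}$ which comes after all those lying on this path. If $v<m_{e+1}$, then the infinite path $P_{1-i}$ must later step from the interval $[m_e,m_{e+1})$ to a vertex $y\geq m_{e+1}$. By \eqref{eq:parity} that edge has color $i$, a contradiction. Hence $v\geq m_{e+1}>t_e$. Enumerating $\emptyset'$ up to stage $v$, we decide whether $e\in\emptyset'$, and we find $t_e$ and $m_{e+1}$.
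\end{proof}

\begin{corollary}
Let $k\geq2$. A Turing degree computes a path decomposition of every recursive coloring in $k$ colors if and only if it computes $\emptyset'$.
\end{corollary}

Proposition \ref{proposition:lower} relativizes to any oracle. So, for every coloring $c$ in $k$ colors, there is a $c$-recursive coloring in two colors such that each of its path decompositions, together with $c$, computes a path decomposition of $c$. In other words, Rado's Theorem for $k$ colors is computably reducible to Rado's Theorem for two colors.

\paragraph{More about uniformity.}
Our algorithm never computes a branch of $T$. Branches occur only in the proof that its searches end. The price is the finite amount of data which it receives at the start, and which we do not obtain effectively from $c'$. Some price of this kind is unavoidable: it is shown in \cite{CIPST} that, already for two colors, a $\Delta^0_2$ path decomposition cannot be found uniformly from the coloring.

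\paragraph{Further works.}
We do not know whether Theorem \ref{theorem:tight} is optimal for $n\geq3$. In particular, we do not know whether some recursive coloring of triples has no $\Delta^0_2$ decomposition into tight paths. It would also be interesting to find which fragment of classical logic is equivalent, over Heyting Arithmetic, to Rado's Theorem for recursive colorings, as \cite{BS} does for Ramsey's Theorem.

\begin{thebibliography}{10}

\bibitem{BS}
Stefano Berardi and Silvia Steila.
\newblock Ramsey's Theorem for pairs and $k$ colors as a sub-classical principle of arithmetic.
\newblock {\em Journal of Symbolic Logic}, 82(2):737--753, 2017.

\bibitem{CIPST}
Peter Cholak, Gregory Igusa, Ludovic Patey, Mariya Soskova, and Dan Turetsky.
\newblock The Rado path decomposition theorem.
\newblock {\em Israel Journal of Mathematics}, 234:179--208, 2019.

\bibitem{CJS}
Peter~A. Cholak, Carl~G. Jockusch, Jr., and Theodore~A. Slaman.
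\newblock On the strength of Ramsey's theorem for pairs.
\newblock {\em Journal of Symbolic Logic}, 66(1):1--55, 2001.

\bibitem{ESSS}
M\'arton Elekes, D\'aniel~T. Soukup, Lajos Soukup, and Zolt\'an Szentmikl\'ossy.
\newblock Decompositions of edge-colored infinite complete graphs into monochromatic paths.
\newblock {\em Discrete Mathematics}, 340(8):2053--2069, 2017.

\bibitem{GG}
L\'aszl\'o Gerencs\'er and Andr\'as Gy\'arf\'as.
\newblock On Ramsey-type problems.
\newblock {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 10:167--170, 1967.

\bibitem{Gyarfas}
Andr\'as Gy\'arf\'as.
\newblock Vertex covers by monochromatic pieces: a survey of results and problems.
\newblock {\em Discrete Mathematics}, 339(7):1970--1977, 2016.

\bibitem{Jockusch}
Carl~G. Jockusch, Jr.
\newblock Ramsey's theorem and recursion theory.
\newblock {\em Journal of Symbolic Logic}, 37:268--280, 1972.

\bibitem{JSoare}
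Carl~G. Jockusch, Jr. and Robert~I. Soare.
\newblock $\Pi^0_1$ classes and degrees of theories.
\newblock {\em Transactions of the American Mathematical Society}, 173:33--56, 1972.

\bibitem{JStephan}
Carl~G. Jockusch, Jr. and Frank Stephan.
\newblock A cohesive set which is not high.
\newblock {\em Mathematical Logic Quarterly}, 39:515--530, 1993.

\bibitem{Rado}
Richard Rado.
\newblock Monochromatic paths in graphs.
\newblock {\em Annals of Discrete Mathematics}, 3:191--194, 1978.

\end{thebibliography}
\end{document}
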